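\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}

\title{A short count of the triangles in a $C_5$-free graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show by one double count that a $C_5$-free graph on $n$ vertices has at most $\frac13(n^{3/2}+n)$ triangles. This gives a short, self-contained proof of the bound $\frac{1}{2\sqrt2}(1+o(1))n^{3/2}$ of Ergemlidze, Gy\H{o}ri, Methuku and Salia \cite{EGMS}.
\end{abstract}

\section{Introduction}

Erd\H{o}s \cite{Erd} asked how many pentagons a triangle-free graph can have. Bollob\'as and Gy\H{o}ri \cite{BG} exchanged the roles of the two cycles. Writing $ex(n,K_3,C_5)$ for the largest number of triangles in an $n$-vertex graph with no $C_5$ as a subgraph, they proved
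\begin{equation}
\label{eq:BG}
\frac{1}{3\sqrt3}(1+o(1))n^{3/2}\le ex(n,K_3,C_5)\le \frac54(1+o(1))n^{3/2}.
\end{equation}
For the lower bound, they start from an extremal $C_4$-free bipartite graph with parts of size $n/3$ and replace every vertex of one part by two adjacent twins.

Alon and Shikhelman \cite{AS} lowered the constant $5/4$ to $\sqrt3/2$. Ergemlidze, Gy\H{o}ri, Methuku and Salia \cite{EGMS} then obtained
\begin{equation}
\label{eq:EGMS}
ex(n,K_3,C_5)\le \frac{1}{2\sqrt2}(1+o(1))n^{3/2}.
\end{equation}
Their proof groups the triangles into blocks, classifies the blocks, and selects one edge per triangle so as to form a $C_4$-free graph. It ends by applying the theorem of Erd\H{o}s and Simonovits \cite{ES} on graphs with neither $C_4$ nor $C_5$.

Smaller constants are now known. Ergemlidze and Methuku \cite{EM} reached $1/(3\sqrt2)$, and slightly less, by combining the blocks with a count of paths of length five. Lv, He and Lu \cite{LHL} reached $1/(2\sqrt6)$ (we quote this from \cite{CGZZ}). Recently, Cui, Gy\H{o}ri, Zhang and Zhu \cite{CGZZ} used the blocks together with sparse regularity and graph removal to show that the lower bound in \eqref{eq:BG} is asymptotically sharp.

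\vspace{3mm}

Our aim is a simpler proof of \eqref{eq:EGMS}, and we do not improve on these later constants. Since $3>2\sqrt2$, the following statement is stronger than \eqref{eq:EGMS}.

\begin{thm}
\label{main}
For every $n\ge1$,
\[
ex(n,K_3,C_5)\le \frac{n^{3/2}+n}{3}.
\]
\end{thm}

The idea is to let each vertex select, on its own, one neighbor for every triangle that contains it. A graph with $t$ triangles then gives $n$ sets of total size $3t$, and we run the classical count of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} on these sets. The subgraph selected in \cite{EGMS} has degree sum only $2t$, so there the same count would give the constant $1/2$. Having $3t$ in place of $2t$ is what makes the Erd\H{o}s--Simonovits theorem unnecessary. We also need no blocks and no preliminary deletion of edges or vertices. The only tool is the Cauchy--Schwarz inequality.

Several ingredients come from earlier work. Selecting edges to represent triangles is the idea of \cite{EGMS}, and a related orientation of the edges appears in \cite{CGZZ}. The absence of four-vertex paths in a neighborhood, and the use of a triangle to lengthen a $C_4$ to a $C_5$, both occur in \cite{AS,FO}. Claim~\ref{one} below is a relative of an observation in \cite{EM}: if every edge of a $C_5$-free graph lies in a triangle, then non-adjacent vertices have at most two common neighbors.

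\section{Proof of Theorem \ref{main}}

Let $G$ be a $C_5$-free graph with $n$ vertices and $t$ triangles. For a vertex $u$, let $G_u$ be the subgraph induced by its neighborhood $N(u)$. The edges of $G_u$ correspond to the triangles containing $u$, so $\sum_u e(G_u)=3t$.

A path on four vertices in $G_u$ would form a $C_5$ with $u$. Hence every component of $G_u$ is a triangle or a star. (A component with a cycle can only be a triangle, and a tree without such a path is a star.) Let $L(u)$ be the set obtained from $N(u)$ by \emph{removing the center of each star}. Here an isolated vertex is its own center, and for an isolated edge we choose either end as the center. Each component keeps exactly as many vertices as it has edges, so
\begin{equation}
\label{eq:size}
\sum_u |L(u)|=\sum_u e(G_u)=3t.
\end{equation}

\begin{claim}
\label{one}
If $u$ and $v$ are distinct and non-adjacent, then $|L(u)\cap L(v)|\le1$.
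\end{claim}

\begin{proof}
Suppose that $x$ and $y$ are distinct vertices of $L(u)\cap L(v)$. Then $x$ has a neighbor $z\ne y$ in $G_u$. Indeed, if the component of $x$ is a triangle, there are two neighbors to choose from, and if it is a star, we take the center, which is not in $L(u)$. As $x,y,z\in N(u)$ and $v\notin N(u)$, the vertices $u,z,x,v,y$ are distinct. In this order they form a $C_5$, a contradiction.
\end{proof}

It remains to count. Fix $u$, and split the sum of $|L(u)\cap L(v)|$ over all vertices $v$ into three parts. The term $v=u$ is at most $|N(u)|$. By Claim~\ref{one}, the other non-neighbors of $u$ contribute at most $n-1-|N(u)|$. The neighbors of $u$ contribute at most $\sum_{v\in N(u)}|N(u)\cap N(v)|=2e(G_u)$. Therefore
\begin{equation}
\label{eq:row}
\sum_v |L(u)\cap L(v)|\le n-1+2e(G_u).
\end{equation}

Let $r(x)$ be the number of vertices $u$ with $x\in L(u)$. Then $\sum_x r(x)=3t$ by \eqref{eq:size}. The Cauchy--Schwarz inequality and \eqref{eq:row} give
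\[
\frac{(3t)^2}{n}\le\sum_x r(x)^2=\sum_u\sum_v|L(u)\cap L(v)|\le n(n-1)+6t.
\]
This rearranges to $(3t-n)^2\le n^3$. Thus $3t\le n^{3/2}+n$, which proves Theorem~\ref{main}, and with it \eqref{eq:EGMS}. \qed

\begin{thebibliography}{10}

\bibitem{AS}
N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 146--172.

\bibitem{BG}
B. Bollob\'as and E. Gy\H{o}ri, Pentagons vs.\ triangles, \emph{Discrete Math.} 308 (2008), 4332--4336.

\bibitem{CGZZ}
Q. Cui, E. Gy\H{o}ri, C. Zhang and X. Zhu, The maximum number of triangles in a graph without pentagons, arXiv:2611.33685 (2026).

\bibitem{Erd}
P. Erd\H{o}s, On some problems in graph theory, combinatorial analysis and combinatorial number theory, in \emph{Graph Theory and Combinatorics (Cambridge, 1983)}, Academic Press, London, 1984, 1--17.

\bibitem{ES}
P. Erd\H{o}s and M. Simonovits, Compactness results in extremal graph theory, \emph{Combinatorica} 2 (1982), 275--288.

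\bibitem{EGMS}
B. Ergemlidze, E. Gy\H{o}ri, A. Methuku and N. Salia, A note on the maximum number of triangles in a $C_5$-free graph, \emph{J. Graph Theory} 90 (2019), 227--230; arXiv:1706.02830.

\bibitem{EM}
B. Ergemlidze and A. Methuku, Triangles in $C_5$-free graphs and hypergraphs of girth six, arXiv:1811.11873 (2018).

\bibitem{FO}
Z. F\"uredi and L. \"Ozkahya, On 3-uniform hypergraphs without a cycle of a given length, arXiv:1412.8083 (2014).

\bibitem{KST}
T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.

\bibitem{LHL}
Z. Lv, Z. He and M. Lu, Many triangles in $C_5$-free graphs, \emph{Adv. in Appl. Math.} 159 (2024), 102740.

\end{thebibliography}

\end{document}
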